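\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\nn{\mathbb N}
\def\zz{\mathbb Z}
\def\M{\mathcal M}
\def\br{\mathbf r}
\def\bc{\mathbf c}
\def\bv{\mathbf v}
\def\eps{\varepsilon}
\def\Geom{\operatorname{Geom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A sandwich theorem for random contingency tables]{A sandwich theorem for random contingency tables\\ with arbitrary margins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a uniformly random $m\times n$ contingency table with arbitrary margins and total sum $N$, and let $Z$ be its typical table. We couple $X$ with two matrices $Y^\pm$ of independent geometric variables with means $(1\pm\eps)Z$ so that, with high probability, $Y^-\le X\le Y^+$ simultaneously in all cells outside a fixed exceptional set. That set carries $O(\eps^{-3}(m+n)\log^7N)$ nonzero entries on average, and a term linear in $m+n$ cannot be avoided. No smoothness, density or symmetry is assumed. For constant margins the whole table is sandwiched as soon as its sides and line sums exceed a power of $\log N$, which gives an analogue of the Kim--Vu sandwich theorem for random regular graphs. The whole table is also sandwiched on both sides of the phase transition found by Dittmer, Lyu and Pak.
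\end{abstract}

\maketitle

\section{Introduction}

\subsection{Random contingency tables}
Let $\br=(r_1,\dots,r_m)$ and $\bc=(c_1,\dots,c_n)$ be vectors of positive integers with common sum $N\ge2$. Write $\M(\br,\bc)$ for the set of nonnegative integer matrices with row sums $\br$ and column sums $\bc$, and let $X$ be uniform on this set. What does $X$ look like?

Barvinok~\cite{B10} proposed an answer. The \emph{typical table} $Z=(z_{ij})$ maximizes
\[
\sum_{i,j}\ (z_{ij}+1)\log(z_{ij}+1)-z_{ij}\log z_{ij}
\]
over nonnegative real matrices with margins $(\br,\bc)$. The table $X$ should resemble the matrix $Y$ of independent geometric variables with means $z_{ij}$. In fact, $X$ is distributed as $Y$ conditioned on an event of probability at least $N^{-O(m+n)}$. Events that are rarer than this for $Y$ are therefore rare for $X$.

Dittmer, Lyu and Pak~\cite{DLP} used this transference to prove a phase transition. In their model $\M_{n,\delta}(B,C)$, there are $\lfloor n^\delta\rfloor$ rows and columns with sum $\lfloor BCn\rfloor$, followed by $n$ rows and columns with sum $\lfloor Cn\rfloor$. When $B$ exceeds $B_c=1+\sqrt{1+1/C}$, mass condenses in the top left block. Their argument averages over a block of exchangeable cells, which must have many more than $n\log n$ cells to pay for the conditioning. It therefore determines the law of the corner entry only for $\delta>1/2$.

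In this paper we replace the conditioning by an entrywise coupling, valid for all margins. Here are two special cases.

\begin{corollary}[see Corollaries~\ref{cor:const} and~\ref{cor:dlp}]\label{cor:intro}
Suppose that either
\begin{enumerate}
\item[(a)] $m=n$, all line sums equal $t$, and $\min(n,t)/\log^6(nt)\to\infty$, or
\item[(b)] $X$ is uniform on $\M_{n,\delta}(B,C)$, where $0<\delta<1$ and $B\ne B_c$ are fixed and $n\to\infty$.
\end{enumerate}
Then $X$ can be coupled with matrices $Y^-$ and $Y^+$, each having independent geometric entries with means $(1+o(1))z_{ij}$, so that
\[
\P\bigl(Y^-_{ij}\le X_{ij}\le Y^+_{ij}\ \text{ for all } i,j\bigr)\to1 .
\]
\end{corollary}

Such a coupling traps every monotone function of $X$ between the same function of two independent arrays, with no multiplicative loss. Examples are a single entry, the largest entry, the sum over any set of cells, and the weight of the heaviest lattice path or matching.

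For general margins some cells must be left out, since a condensed entry can be concentrated around its mean. We show that a cell can be kept whenever it shares its row and column with polylogarithmically many entries of comparable size, in the sense of Definition~\ref{def:diffuse}.

The proof splits off a small hidden part of the table, $X=V+\sum_\gamma k_\gamma H^\gamma$, where the $k_\gamma$ are powers of two. Given their margins, the $H^\gamma$ are independent Fisher--Yates tables. They absorb changes in a visible entry $V_{ij}$, and this gives an exact product formula for its conditional law. Negative dependence along rows and columns shows that the hidden margins are concentrated, so this law is nearly geometric. Finally, the hidden tables are covered by independent Poisson variables at a logarithmic cost, which is affordable because they are small. No asymptotic enumeration is used.

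\subsection{Background}
Chatterjee, Diaconis and Sly~\cite{CDS} proved that small submatrices of a uniform doubly stochastic matrix are asymptotically independent and exponential. Wu~\cite{Wu} treated integer tables with constant margins. The closest earlier work on general margins is by Lyu and Mukherjee~\cite{LM}. For tame margins, meaning that the $z_{ij}$ are bounded away from $0$ and $\infty$, they obtain a transference principle with cost $\exp(O((m+n)\log(m+n)))$, limit laws for single entries, and results on the cut norm and the singular values. Our main theorems need no tameness and control the cells jointly.

Kim and Vu~\cite{KV} conjectured that a random $d$-regular graph with $d\gg\log n$ lies between two binomial random graphs of nearly the same density. Gao, Isaev and McKay~\cite{GIM} proved this for $d\gg\log^4n$, and Behague, Il'kovi\v c and Montgomery~\cite{BIM} proved it in full. See~\cite{KRRS,GO} for biregular graphs and for certain irregular degree sequences. The plan of coupling most of the object step by step and covering the remainder crudely comes from this literature, in particular from~\cite{GIM}.

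Three other ingredients have antecedents. Decompositions of a uniform table into multiples of Fisher--Yates tables occur in the Burnside process~\cite{DH}. Binary expansions of geometric entries are used for sampling in~\cite{DZ}. The induction in Lemma~\ref{lem:box} is that of Csikv\'ari and Imolay~\cite{CI}, which Leake and Mohammadi Yekta~\cite{LY} extended to lattice points in boxes to prove log-concavity of $|\M(\br,\bc)|$ along lines.

\subsection{Notation}
Let $\nn=\{0,1,\dots\}$ and $L=\log N$, and note that $m,n\le N$. A \emph{line} is a row or a column. For a cell $e=(i,j)$ put
\[
\mu_e=\E[X_e]>0,\qquad F_e(k)=\P(X_e\ge k).
\]
We write $(x)_h=x(x-1)\cdots(x-h+1)$. Implied constants are absolute unless stated otherwise.

The law $\Geom(\lambda)$ on $\nn$ has mean $\lambda$ and tails $e^{-\theta(\lambda)x}$, where $\theta(\lambda)=\log(1+1/\lambda)$. The inverse function is $\lambda(\theta)=1/(e^\theta-1)$. If $\theta=\theta(\mu)$ and $u=1/(1+\mu)$, then $u=1-e^{-\theta}\le\theta$. Hence, for $|t-\theta|\le u/2$,
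\begin{equation}\label{eq:geo}
\frac u2\le 1-e^{-t}\le2u
\qquad\text{and}\qquad
\frac1{2u}\le-\frac{d}{dt}\log\lambda(t)\le\frac2u .
\end{equation}

\section{Statement of results}

\begin{definition}
Let $0<\eps<1$. The table $X$ is \emph{$\eps$-sandwiched around} a positive matrix $(\lambda_e)$ on a set $S$ of cells if there is a coupling $(Y^-,X,Y^+)$ with the following properties. Each of $Y^\pm$ has independent entries $Y^\pm_e\sim\Geom((1\pm\eps)\lambda_e)$, and
\[
\P\bigl(Y_e^-\le X_e\le Y_e^+\ \text{ for all } e\in S\bigr)\ge1-N^{-10}.
\]
\end{definition}

Our first theorem makes no assumption on the margins.

\begin{theorem}\label{thm:all}
There is an absolute constant $C_1$ such that for all margins and all $0<\eps<1$, the table $X$ is $\eps$-sandwiched around $Z$ outside a deterministic set $\mathcal E$ of cells with
\[
\sum_{e\in\mathcal E}\min(1,\mu_e+z_e)\ \le\ C_1\,\eps^{-3}(m+n)\log^7N .
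\]
\end{theorem}

The left side bounds the expected number of nonzero entries in $\mathcal E$, both for $X$ and for $Y$. A term linear in $m+n$ is necessary. Take $\br=(n/2,n/2)$, $\bc=(1,\dots,1)$ and $\eps\le1/2$. Then $\P(X_e=0)=1/2$ and $\P(Y_e^+=0)\ge4/7$, so all $2n$ cells are exceptional.

The next theorem is the core of the paper. It says which cells can be kept.

\begin{definition}\label{def:diffuse}
Let $k\ge1$ be an integer. A nonempty rectangle $I\times J\subseteq[m]\times[n]$ is \emph{$(k,d)$-rich} if each of its rows and columns contains on average at least $d$ entries of size at least $k$:
\[
\sum_{j\in J}F_{ij}(k)\ge d\quad(i\in I),\qquad\qquad\sum_{i\in I}F_{ij}(k)\ge d\quad(j\in J).
\]
A cell $e$ is \emph{$K$-diffuse} if it lies in a $(k,d)$-rich rectangle with $d\ge K\max(1,\mu_e/k)^2$.
\end{definition}

\begin{theorem}\label{thm:diffuse}
There is an absolute constant $C_0$ such that for all margins, all $0<\eps<1$ and all $K\ge C_0\,\eps^{-3}\log^6N$, the table $X$ is $\eps$-sandwiched around $(\mu_e)$ on the set of all $K$-diffuse cells.
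\end{theorem}

If the margins are sorted in decreasing order, then $(i,j)$ is $K$-diffuse whenever $\min(i,j)\min(1,\mu_{ij})\ge18K$; see Lemma~\ref{lem:sorted}. So among the cells of mean at least $1$, Theorem~\ref{thm:diffuse} omits only cells in the $O(\eps^{-3}\log^6N)$ heaviest rows and columns, however uneven the margins are.

Set
\[
\tau=\frac N{mn},\qquad\Delta=\min\Bigl(m,\,n,\,\frac Nm,\,\frac Nn\Bigr).
\]

\begin{corollary}\label{cor:const}
Suppose that all row sums are equal, all column sums are equal, and $\Delta\ge18C_0\eps^{-3}\log^6N$. Then $X$ is $\eps$-sandwiched on all cells around the constant matrix $\tau$.
\end{corollary}

Some logarithmic factor is needed here. For $n\times n$ tables with line sums $o(\log n)$, the matrix $Y^+$ has a zero row with high probability.

Call the margins \emph{$A$-balanced} if each $r_i$ is within a factor $A$ of $N/m$ and each $c_j$ is within a factor $A$ of $N/n$. Such margins may have any density and aspect ratio, and they may be supercritical. For them, only the cells where $Z$ condenses need to be left out.

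\begin{theorem}\label{thm:balanced}
For every $A\ge1$ there is a constant $C_A$ with the following property. Let $\kappa\ge1$ and $0<\eps<1$, and let the margins be $A$-balanced with $\Delta\ge C_A(\kappa/\eps)^{10}\log^9N$. Then every cell of
\[
S=\{e:\ z_e\le\kappa(1+\tau)\}
\]
is $\Delta/(C_A\kappa^2)$-diffuse and satisfies $|\mu_e-z_e|\le\eps z_e/4$. Moreover, $X$ is $\eps$-sandwiched around $Z$ on $S$.
\end{theorem}

\begin{corollary}\label{cor:dlp}
Fix $0\le\delta<1$ and $B,C>0$ with $B\ne B_c$, and let $X$ be uniform on $\M_{n,\delta}(B,C)$. There is a sequence $\eps_n\to0$ such that the following hold for large $n$.
\begin{enumerate}
\item[(i)] If $B<B_c$ or $\delta>0$, then $X$ is $\eps_n$-sandwiched around $Z$ on all cells.
\item[(ii)] If $B>B_c$ and $\delta=0$, then the same holds on all cells except $(1,1)$.
\end{enumerate}
\end{corollary}

In particular, for $B>B_c$ and every $0<\delta<1$, the variable $X_{11}/(C(B-B_c)n^{1-\delta})$ tends to a standard exponential. The Gaussian limit suggested for $0<\delta<1/2$ in \cite[Conj.~3.2]{DLP} thus does not occur.

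\section{Conjectures}

We do not expect the exponents above to be optimal. The fluctuations of the line sums of $Y^\pm$ suggest the following.

\begin{conjecture}
Theorem~\ref{thm:diffuse} holds for $K\ge C_0\,\eps^{-2}\log(m+n)$, with failure probability at most $(m+n)^{-10}$.
\end{conjecture}

For unbalanced margins, our proof bounds the set of cells where $\mu_e$ and $z_e$ differ, but does not locate it.

\begin{conjecture}
For margins sorted in decreasing order, $\mu_{ij}/z_{ij}\to1$ as $\min(i,j)\to\infty$, uniformly over all margins.
\end{conjecture}

\section{Negative dependence in lines}

For $x\in\zz^{m\times n}$, let $\partial x\in\zz^{m+n}$ be the vector of its line sums. Let $\bv_e$ be this vector for the matrix with a single $1$ in cell $e$. A \emph{box} is a finite nonempty set $\mathcal B=\{x\in\zz^{m\times n}:x^-\le x\le x^+\}$. Put
\[
\sigma(\mathcal B)=\partial(x^-+x^+),\qquad T_{\mathcal B}(\xi)=\#\{x\in\mathcal B:\partial x=\xi\}.
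\]

\begin{lemma}[cf.~\cite{CI,LY}]\label{lem:box}
Fix $\sigma,\xi,\xi'\in\zz^{m+n}$. Suppose that $T_{\mathcal B}(\xi)>0$ implies $T_{\mathcal B}(\xi')>0$ for every box with $\sigma(\mathcal B)=\sigma$. Then $T_{\mathcal B}(\xi)\le T_{\mathcal B}(\xi')$ for every such box.
\end{lemma}

\begin{proof}
We use induction on $|\mathcal B|$. Sorting ordered pairs of distinct points by their difference gives
\[
T_{\mathcal B}(\xi)^2-T_{\mathcal B}(\xi)=\sum_{D\ne0,\ \partial D=0}T_{\mathcal B\cap(\mathcal B-D)}(\xi),
\]
and the same identity holds for $\xi'$. If $\mathcal B\cap(\mathcal B-D)$ is nonempty, it is a smaller box whose extreme corners sum to $x^-+x^+-D$. It thus has the same value of $\sigma$. By induction,
\[
T_{\mathcal B}(\xi)^2-T_{\mathcal B}(\xi)\le T_{\mathcal B}(\xi')^2-T_{\mathcal B}(\xi').
\]
Either $T_{\mathcal B}(\xi)=0$, or both counts are at least $1$. The claim follows in both cases.
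\end{proof}

\begin{lemma}\label{lem:rayleigh}
Let $e$ and $f$ be cells in a common line, possibly equal. For every box $\mathcal B$, every $\xi$, and all $s,t\in\nn$,
\[
T_{\mathcal B}(\xi)\,T_{\mathcal B}(\xi-s\bv_e-t\bv_f)\le T_{\mathcal B}(\xi-s\bv_e)\,T_{\mathcal B}(\xi-t\bv_f).
\]
\end{lemma}

\begin{proof}
Both sides count pairs of points of $\mathcal B$ whose sum $y$ satisfies $\partial y=\sigma:=2\xi-s\bv_e-t\bv_f$. For fixed $y$, the first point ranges over $\mathcal B\cap(y-\mathcal B)$, which is empty or a box with extreme corners summing to $y$. So it suffices to check the hypothesis of Lemma~\ref{lem:box} for $\xi'=\xi-s\bv_e$.

Let $\mathcal B'$ be a box with corners $x^\pm$ and $\sigma(\mathcal B')=\sigma$, and let $x\in\mathcal B'$ satisfy $\partial x=\xi$. Then $x'=x^-+x^+-x$ lies in $\mathcal B'$, and $D=x-x'$ satisfies $\partial D=s\bv_e+t\bv_f$. Say $e=(i,j)$ and $f=(i,j')$. Read the positive entries of $D$ as flows from rows to columns, and the negative entries as flows from columns to rows. This integer flow sends $s$ units from row $i$ to column $j$ and $t$ units from row $i$ to column $j'$.

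Decompose the flow into directed paths and cycles, and let $D'$ be the sum of $s$ paths ending at $j$. Then $\partial D'=s\bv_e$, and $x-D'$ lies entrywise between $x$ and $x'$. Hence $x-D'$ is a point of $\mathcal B'$ with margins $\xi'$.
\end{proof}

\begin{prop}\label{prop:neg}
For all margins, the following hold.
\begin{enumerate}
\item[(i)] $F_e(x+y)\le F_e(x)F_e(y)$ for $x,y\in\nn$.
\item[(ii)] If $S$ is contained in a line and $t\ge-1$, then
\[
\E\prod_{e\in S}\bigl(1+t\,\mathbf 1_{\{X_e\ge k\}}\bigr)\le\prod_{e\in S}\bigl(1+tF_e(k)\bigr).
\]
\item[(iii)] If $r_i\ge r_{i'}$ and $c_j\ge c_{j'}$, then $F_{ij}(k)\ge F_{i'j'}(k)$ for all $k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi=(\br,\bc)$ and $\mathcal B_0=\{0,\dots,N\}^{m\times n}$. Then $F_e(k)=T_{\mathcal B_0}(\xi-k\bv_e)/T_{\mathcal B_0}(\xi)$, so (i) is Lemma~\ref{lem:rayleigh} with $e=f$.

For (ii), condition $X$ to lie in a box $\mathcal B\subseteq\mathcal B_0$ of positive probability, and let $e\ne f$ be in $S$. On the ranges allowed by $\mathcal B$, the joint law $\pi(a,b)$ of $(X_e,X_f)$ is proportional to $T_{\mathcal B'}(\xi-a\bv_e-b\bv_f)$, where $\mathcal B'$ is obtained from $\mathcal B$ by setting coordinates $e$ and $f$ to zero. Lemma~\ref{lem:rayleigh} gives
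\[
\pi(a,b)\,\pi(a',b')\le\pi(a',b)\,\pi(a,b')\qquad(a<a',\ b<b').
\]
Summing over $a,b<k\le a',b'$ shows that $\{X_e\ge k\}$ and $\{X_f\ge k\}$ are negatively correlated under any such conditioning. Imposing the constraints one at a time, we obtain for every $S'\subseteq S$
\[
\P(X_e\ge k\ \ \forall e\in S')\le\prod_{e\in S'}F_e(k),\qquad
\P(X_e<k\ \ \forall e\in S')\le\prod_{e\in S'}(1-F_e(k)).
\]
For $t\ge0$, expand the product in (ii) and use the first bound. For $t<0$, write each factor as $(1+t)+|t|\mathbf 1_{\{X_e<k\}}$ and use the second.

For (iii), it suffices to treat $j=j'$ and $i\ne i'$. We compare the numbers of tables with margins $\xi-k\bv_{ij}$ and $\xi-k\bv_{i'j}$. Fix all rows other than $i$ and $i'$, and let $s_l$ be the remaining column sums. The two numbers of completions are the coefficients of $y^{r_i-k}$ and $y^{r_i}$ in $\prod_l(1+y+\dots+y^{s_l})$. This polynomial is symmetric and unimodal of degree $r_i+r_{i'}-k$, and $r_i-k$ is at least as close to its center as $r_i$.
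\end{proof}

We record two consequences of (i). Markov's inequality gives $F_e(\lceil2\mu_e\rceil)\le1/2$, so
\begin{equation}\label{eq:tail}
F_e(x)\le2\cdot2^{-x/(2+2\mu_e)}.
\end{equation}
Also $1+\mu_e=\sum_{x\ge0}F_e(x)\le k\sum_{h\ge0}F_e(k)^h$, so
\begin{equation}\label{eq:lower}
F_e(k)\ge1-\frac k{1+\mu_e}.
\end{equation}
Let $k(\lambda)=\max(1,\lfloor(1+\lambda)/2\rfloor)$, which is at least $\lambda/3$. By~\eqref{eq:lower},
\begin{equation}\label{eq:level}
\mu_e\ge\lambda\quad\Longrightarrow\quad F_e(k(\lambda))\ge\tfrac12\min(1,\lambda).
\end{equation}

\begin{lemma}\label{lem:sorted}
Sort the margins in decreasing order. If $\min(i,j)\min(1,\mu_{ij})\ge18K$, then $(i,j)$ is $K$-diffuse.
\end{lemma}

\begin{proof}
Let $k=k(\mu_{ij})$. By~\eqref{eq:level} and Proposition~\ref{prop:neg}(iii), the rectangle $[i]\times[j]$ is $(k,9K)$-rich. Moreover $\mu_{ij}/k\le3$.
\end{proof}

\section{Hidden Fisher--Yates tables}\label{sec:hidden}

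A \emph{layer} $\gamma$ consists of an integer $k_\gamma\ge1$ and a rectangle $I_\gamma\times J_\gamma$. Let $\Gamma$ be a finite family of layers, with repetitions allowed, and let $\Gamma_e$ consist of those containing the cell $e$. Fix $\eta>0$ with $\eta|\Gamma|\le1/10$. Define $W_e(x)$ by
\begin{equation}\label{eq:W}
\Bigl(\sum_{x\ge0}W_e(x)s^x\Bigr)\prod_{\gamma\in\Gamma_e}\exp\bigl(\eta s^{k_\gamma}\bigr)=\frac1{1-s}.
\end{equation}
Then $W_e(x)$ is a partial sum of the coefficients of $\exp(-\eta\sum_{\gamma\in\Gamma_e}s^{k_\gamma})$, so
\begin{equation}\label{eq:Wbound}
W_e(0)=1,\qquad|W_e(x)-1|\le e^{\eta|\Gamma|}-1\le2\eta|\Gamma|.
\end{equation}

Consider tuples $(V,(H^\gamma)_{\gamma\in\Gamma})$ of nonnegative integer matrices such that $H^\gamma$ is supported on $I_\gamma\times J_\gamma$ and
\[
X=V+\sum_\gamma k_\gamma H^\gamma\in\M(\br,\bc).
\]
Choose one with probability proportional to
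\[
\prod_e\Bigl(W_e(V_e)\prod_{\gamma\in\Gamma_e}\frac{\eta^{H_e^\gamma}}{H_e^\gamma!}\Bigr).
\]
By~\eqref{eq:W}, the weights of the tuples with a given $X$ sum to $1$. Hence $X$ is uniform, and given $X$ the cells are split independently. Extracting coefficients in~\eqref{eq:W} also gives, for $h_\gamma\in\nn$,
\begin{equation}\label{eq:moments}
\E\Bigl[\prod_{\gamma\in\Gamma_e}(H^\gamma_e)_{h_\gamma}\Bigm|X\Bigr]
=\eta^{\sum h_\gamma}\,\mathbf 1_{\{X_e\ge\sum h_\gamma k_\gamma\}}.
\end{equation}

Let $P^\gamma_i$, $Q_j^\gamma$ and $M^\gamma$ be the row sums, column sums and total sum of $H^\gamma$. We call $(V,(P^\gamma,Q^\gamma)_\gamma)$ the \emph{state}. Summing over the $H^\gamma$ with given margins, we see that a state has weight
\begin{equation}\label{eq:state}
\prod_eW_e(V_e)\ \prod_\gamma\frac{\eta^{M^\gamma}M^\gamma!}{\prod_iP_i^\gamma!\,\prod_jQ_j^\gamma!}.
\end{equation}
Given the state, the $H^\gamma$ are independent \emph{Fisher--Yates tables}. That is, give row $i$ a set of $P_i^\gamma$ points and column $j$ a set of $Q_j^\gamma$ points, match row points to column points uniformly at random, and count the pairs in each cell. In particular,
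\begin{equation}\label{eq:FY}
\E\bigl[(H_{ij}^\gamma)_h\bigm|\text{state}\bigr]=\frac{(P_i^\gamma)_h(Q_j^\gamma)_h}{(M^\gamma)_h}.
\end{equation}
Such a ratio is read as $0$ when its numerator vanishes.

\begin{lemma}\label{lem:conc}
Suppose that the layer $\gamma=(k,I\times J)$ is $(k,d)$-rich. Let $0<\delta\le1/10$ satisfy $\eta d\delta^2\ge400L$. Put
\[
p_i=\sum_{j\in J}F_{ij}(k),\qquad q_j=\sum_{i\in I}F_{ij}(k),\qquad w=\sum_{i\in I}p_i,\qquad\rho^\gamma_{ij}=\frac{p_iq_j}w.
\]
With probability at least $1-4N^{-49}$, all of $P_i^\gamma$, $Q_j^\gamma$, $M^\gamma$ are within a factor $1\pm\delta$ of their means $\eta p_i$, $\eta q_j$, $\eta w$. Moreover, for $e\in I\times J$ we have $\rho_e^\gamma\ge1/N$ and
\begin{equation}\label{eq:rho}
F_e(k)=\rho_e^\gamma\exp(O(\delta)),\qquad F_e(2k)=(\rho_e^\gamma)^2\exp(O(\delta)).
\end{equation}
\end{lemma}

\begin{proof}
For $|t|\le1$, equation~\eqref{eq:moments} gives
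\[
\E\bigl[(1+t)^{H_e^\gamma}\bigm|X\bigr]=\sum_{h\le X_e/k}\frac{(\eta t)^h}{h!}\le1+(\eta t+\eta^2t^2)\mathbf 1_{\{X_e\ge k\}}.
\]
Multiply over the cells of row $i$ and apply Proposition~\ref{prop:neg}(ii). This yields
\[
\E(1+t)^{P_i^\gamma}\le\exp\bigl(\eta p_i(t+t^2)\bigr).
\]
Markov's inequality with $t=\pm\delta/4$ bounds each tail by $\exp(-\delta^2\eta p_i/8)\le N^{-50}$. The same holds for columns. There are at most $2N$ lines, and $M^\gamma$ is the sum of the $P_i^\gamma$. This proves the first claim.

Since $1\le d\le w\le N$, each of $\rho_e^\gamma$, $\eta$ and $\delta$ is at least $1/N$. For $h=1,2$, equations \eqref{eq:moments} and~\eqref{eq:FY} give
\[
\eta^hF_e(hk)=\E\bigl[(P_i^\gamma)_h(Q_j^\gamma)_h/(M^\gamma)_h\bigr].
\]
On the event in the first claim, the ratio equals $(\eta\rho_e^\gamma)^h\exp(O(\delta))$. The ratio is always at most $N^2$, so the complementary event contributes at most $4N^{-47}=O(\delta(\eta\rho^\gamma_e)^h)$.
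\end{proof}

The next lemma is the standard symmetry argument for perfect matchings. See~\cite{GIP} for related embeddings of the configuration model.

\begin{lemma}\label{lem:cover}
Let $H$ be a Fisher--Yates table with margins $(P,Q)$ and total sum $1\le M\le N$. It can be coupled with a matrix $\Pi$ of independent Poisson variables with means $100LP_iQ_j/M$ so that $\P(H\le\Pi)\ge1-N^{-40}$.
\end{lemma}

\begin{proof}
Join each row point to each column point by an independent Poisson number of edges with mean $100L/M$. Let $\Pi$ count these edges by cells. If the multigraph has no perfect matching, Hall's theorem gives $s\le(M+1)/2$ points on one side with no edge to some $M+1-s$ points on the other side. This has probability at most
\[
2\sum_{s\ge1}M^{2s}e^{-50Ls}\le N^{-40}.
\]
Choose a uniform perfect matching of the multigraph if one exists, and a uniform bijection otherwise. The law of the resulting bijection is invariant under permutations of the row points, so it is uniform.
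\end{proof}

\section{The coupling and the proof of Theorem~\ref{thm:diffuse}}

We first turn pointwise estimates for a law into stochastic bounds.

\begin{lemma}\label{lem:odds}
Let $\mu>0$, $\theta=\theta(\mu)$ and $u=1/(1+\mu)$. Let $\zeta>0$ be smaller than a suitable absolute constant, and let $x_0\in\nn\cup\{\infty\}$ satisfy $e^{-\theta x_0}\le\zeta$. Suppose that $\P(U=x)$ is proportional to $g(x)$ on $\nn$, where
\[
g(x)\le e^{-\theta x+\zeta(1+ux)}\quad\text{for all }x,\qquad
g(x)\ge e^{-\theta x-\zeta(1+ux)}\quad\text{for }x\le2x_0 .
\]
Then $\P(U\ge x)=\exp\bigl(-(\theta+O(\zeta u))x\bigr)$ for all $x\le x_0$.
\end{lemma}

\begin{proof}
Let $1\le x\le x_0$. Summing geometric series with ratios $e^{-\theta\pm\zeta u}$ gives
\[
\sum_{y\ge x}g(y)=u^{-1}e^{-\theta x}\,e^{O(\zeta)(1+ux)}.
\]
In the lower bound, stopping at $2x_0$ costs a factor of at least $1-\zeta$. Comparing term by term gives
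\[
\sum_{y<x}g(y)=u^{-1}(1-e^{-\theta x})\,e^{O(\zeta)(1+ux)}.
\]
Hence $\P(U<x)/\P(U\ge x)=(e^{\theta x}-1)e^{O(\zeta)(1+ux)}$. For $|t-\theta|\le u/2$, we get from~\eqref{eq:geo}
\[
\frac d{dt}\log(e^{tx}-1)=\frac x{1-e^{-tx}}\ge\max\Bigl(x,\frac1{2u}\Bigr)\ge\frac{1+ux}{3u}.
\]
So the ratio equals $e^{tx}-1$ for some $t=\theta+O(\zeta u)$, as claimed.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:diffuse}}]
Let $\eps_0=c\eps$, where $c$ is a small absolute constant, and choose $C_0$ large in terms of $c$. The implied constants below depend on neither $c$ nor $C_0$. We may assume that the set $\mathcal D$ of $K$-diffuse cells is nonempty. Then $N\ge K$, so $N$ is large and $\eps_0\ge1/N$.

\smallskip
\emph{Step 1: the layers.}
Put
\[
d_0=K/16,\qquad\eta=\eps_0/L^3,\qquad\delta=\eps_0/L,
\]
so that $\eta d_0\delta^2\ge400L$. If $I\times J$ and $I'\times J'$ are $(k,d)$-rich, then so is $(I\cup I')\times(J\cup J')$. For each pair of powers of two $k,h\le N$, take the largest $(k,d_0h^2)$-rich rectangle, if there is one. Together with $k$, it forms a layer, which we label $(k,h)$.

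These layers form $\Gamma$, and $|\Gamma|\le4L^2$. Carry out the construction of Section~\ref{sec:hidden}. Lemma~\ref{lem:conc} applies to the layer $(k,h)$ with precision $\delta/h$. Let $\mathcal G$ be the event that its concentration statement holds for all layers. Then $\P(\mathcal G)\ge1-N^{-45}$.

In the rest of this step and in Steps 2 and 3, fix $e=(i,j)\in\mathcal D$. Write
\[
\mu=\mu_e,\qquad\theta=\theta(\mu),\qquad u=1/(1+\mu),\qquad x_0=\lceil100L/u\rceil.
\]
Let $(k',d)$ witness that $e$ is diffuse. Let $k=2^\ell$ be the largest power of two not exceeding $\min(k',1+\mu)$. Let $h$ be the largest power of two not exceeding $(1+\mu)/k$. Then
\[
\ell\le2L,\qquad1/k\le2hu,\qquad h\le4\max(1,\mu/k').
\]
The last bound gives $d\ge d_0h^2$. Richness is preserved when either parameter decreases. So $e$ lies in the layers $\gamma_b=(2^b,1)$ for $0\le b<\ell$, and in $\gamma_\ell=(k,h)$. Their precisions are $\delta_b=\delta$ for $b<\ell$, and $\delta_\ell=\delta/h$.

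\smallskip
\emph{Step 2: a product of Fisher--Yates ratios.}
Write each $x\in\nn$ as $x=\sum_{b=0}^\ell a_b2^b$, with $a_b\in\{0,1\}$ for $b<\ell$ and $a_\ell\in\nn$. Note that $a_\ell\le2hux$. For a state $\mathbf s$, define
\[
G(x;\mathbf s)=\prod_{b=0}^\ell\frac{(P_i^{\gamma_b})_{a_b}\,(Q_j^{\gamma_b})_{a_b}}{\eta^{a_b}\,(M^{\gamma_b})_{a_b}}.
\]
By~\eqref{eq:moments} and~\eqref{eq:FY}, we have $F_e(x)=\E\,G(x;\mathbf s)$. Call $\mathbf s$ \emph{$e$-regular} if for each $b$, the numbers $P_i^{\gamma_b}$, $Q_j^{\gamma_b}$, $M^{\gamma_b}$ are within a factor $1\pm2\delta_b$ of their means.

We claim that for every $e$-regular state,
\begin{equation}\label{eq:G}
\begin{aligned}
G(x;\mathbf s)&\le\exp\bigl(-\theta x+O(\eps_0)(1+ux)\bigr)&&\text{for all }x,\\
G(x;\mathbf s)&\ge\exp\bigl(-\theta x-O(\eps_0)(1+ux)\bigr)&&\text{for }x\le2x_0,
\end{aligned}
\end{equation}
and that $F_e(x)$ satisfies the same two bounds.

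Write $\rho_b=\rho_e^{\gamma_b}$, and define the real number $\vartheta$ by $\rho_\ell=\exp(-\vartheta k)$. We first prove the claim with $\vartheta$ in place of $\theta$. Evaluating $F_e(2^{b+1})$ in two ways by~\eqref{eq:rho} gives $\log\rho_b=\frac12\log\rho_{b+1}+O(\delta)$. The errors are halved at each step down from $b=\ell$, so
\[
\log\rho_b=-\vartheta2^b+O(\delta)\qquad(0\le b<\ell).
\]

Since $Q\le M$, we have $(P)_a(Q)_a/(M)_a\le(PQ/M)^a$. Therefore
\[
\log G(x;\mathbf s)\le-\vartheta x+O(\ell\delta+a_\ell\delta/h)=-\vartheta x+O(\eps_0)(1+ux).
\]
If $x\le2x_0$, then $a_\ell\le500hL$, while the means in layer $\gamma_\ell$ are at least $\eta d_0h^2\ge400Lh^2/\delta^2$. So for every $b$,
\begin{equation}\label{eq:small}
\text{$a_b$ is at most $\delta_b$ times each of the three means in layer $\gamma_b$.}
\end{equation}
Each factor of each falling factorial is then within $1\pm3\delta_b$ of its mean, and the matching lower bound for $G$ follows.

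The lower bound for $F_e$ follows by taking expectations, since all states in $\mathcal G$ are $e$-regular. For the upper bound, use $F_e(x)\le\prod_bF_e(2^b)^{a_b}$ from Proposition~\ref{prop:neg}(i), together with~\eqref{eq:rho}.

It remains to show that $\vartheta=\theta+O(\eps_0u)$. Let $A\ge1$ be the implied constant in the bounds just proved, and recall that $\mu=\sum_{x\ge1}F_e(x)$. If $\vartheta>\theta+5A\eps_0u$, then~\eqref{eq:geo} gives
\[
\mu\le e^{A\eps_0}\lambda(\theta+4A\eps_0u)\le e^{-A\eps_0}\mu .
\]
If $\vartheta<\theta-5A\eps_0u$, then in the same way
\[
\mu\ge e^{-A\eps_0}\lambda(\theta-4A\eps_0u)(1-N^{-100})\ge e^{A\eps_0}(1-N^{-100})\mu .
\]
Both are impossible. This proves the claim.

\smallskip
\emph{Step 3: the conditional law of a visible entry.}
Given a state $\mathbf s$, write $V_e=\sum a_b2^b$ as above. Define a new state $\mathbf s_e$ by setting $V_e$ to $0$ and adding $a_b$ to both $P_i^{\gamma_b}$ and $Q_j^{\gamma_b}$ for each $b$. This preserves the margins of $X$. The pair $(\mathbf s_e,V_e)$ determines $\mathbf s$. Comparing weights in~\eqref{eq:state}, we obtain the exact formula
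\[
\P(V_e=x\mid\mathbf s_e)\ \propto\ W_e(x)\,G(x;\mathbf s_e).
\]

By~\eqref{eq:small}, the state $\mathbf s_e$ is $e$-regular on $\mathcal G\cap\{V_e\le2x_0\}$. Since $V_e\le X_e$, the bound~\eqref{eq:tail} shows that it fails to be $e$-regular with probability at most $2N^{-45}$. When it is $e$-regular, \eqref{eq:Wbound}, \eqref{eq:G} and Lemma~\ref{lem:odds} give
\begin{equation}\label{eq:visible}
\exp(-\theta_e^-x)\le\P(V_e\ge x\mid\mathbf s_e)\le\exp(-\theta_e^+x)\qquad(x\le x_0).
\end{equation}
Here $\theta_e^\pm=\theta\mp A'\eps_0u$ for an absolute constant $A'$. We take $A'$ large enough that Step 2 also gives
\begin{equation}\label{eq:Fupper}
F_e(x)\le2\exp(-\theta_e^+x)\qquad\text{for all }x .
\end{equation}

\smallskip
\emph{Step 4: coupling the visible entries.}
Order $\mathcal D$, and take independent uniform variables $U_e$ on $(0,1)$. Let $t_e(x)$ be the conditional probability that $V_e\ge x$, given the visible entries in the earlier cells of $\mathcal D$. Generate successively
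\[
V_e=\max\{x:t_e(x)>U_e\},
\]
and set
\[
\widetilde Y_e^\pm=\max\{x:\exp(-\theta_e^\pm x)>U_e\}.
\]
Then $(V_e)_{e\in\mathcal D}$ has the correct law, and each of $\widetilde Y^\pm$ has independent geometric entries. Their means are $\mu_e(1+O(\eps_0))$ by~\eqref{eq:geo}.

The earlier entries are functions of $\mathbf s_e$. Hence $t_e(x)$ satisfies~\eqref{eq:visible} up to an additive error $b_e$, the conditional probability that $\mathbf s_e$ is not $e$-regular. Suppose that $\widetilde Y_e^+<x_0$ and that $\widetilde Y_e^-\le V_e\le\widetilde Y_e^+$ fails. Then $U_e$ lies in one of $2x_0$ intervals of length $b_e$, all determined by the earlier entries. So the failure probability at $e$ is at most
\[
2x_0\,\E[b_e]+\exp(-\theta_e^+x_0)\le4N^{-43}+N^{-50},
\]
where we used $x_0\le N^2$ and $\theta_e^+\ge u/2$. There are at most $N^2$ cells. Thus $\widetilde Y^-\le V\le\widetilde Y^+$ on $\mathcal D$ with probability at least $1-N^{-30}$. Sample the rest of the state from its conditional law, using fresh randomness.

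\smallskip
\emph{Step 5: covering the hidden tables.}
For $\gamma\in\Gamma_e$, put $\nu_e^\gamma=200L\eta F_e(k_\gamma)$. On $\mathcal G$, Lemma~\ref{lem:conc} gives
\[
100LP_i^\gamma Q_j^\gamma/M^\gamma\le\nu_{ij}^\gamma .
\]
Given a state in $\mathcal G$, generate each $H^\gamma$ by Lemma~\ref{lem:cover}. Then add independent Poisson variables to its cover, raising the means to $\nu_e^\gamma$, and call the result $\Pi^\gamma$. For a state outside $\mathcal G$, generate the $H^\gamma$ and Poisson matrices $\Pi^\gamma$ with these means independently.

The conditional law of $(\Pi_e^\gamma)$ is the same product law in all cases. So these variables are independent of one another and of $\widetilde Y^+$. With probability at least $1-N^{-10}$,
\[
\widetilde Y_e^-\le X_e\le\widehat Y_e:=\widetilde Y_e^++\sum_{\gamma\in\Gamma_e}k_\gamma\Pi_e^\gamma\qquad\text{for all }e\in\mathcal D .
\]

The variables $\widehat Y_e$ are independent. The probability that $\widehat Y_e=x$ is proportional to $\exp(-\theta_e^+x)\psi(x)$, where $\psi(x)$ is the sum of the coefficients of $s^0,\dots,s^x$ in
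\[
\exp\Bigl(\sum_{\gamma\in\Gamma_e}\nu_e^\gamma\exp(\theta_e^+k_\gamma)\,s^{k_\gamma}\Bigr).
\]
By~\eqref{eq:Fupper}, we have $0\le\log\psi(x)\le400L\eta|\Gamma|=O(\eps_0)$. Apply Lemma~\ref{lem:odds} with parameter $\theta_e^+$ and $x_0=\infty$. It shows that $\widehat Y_e$ is stochastically dominated by a geometric variable with mean $\mu_e(1+O(\eps_0))$.

For small $c$ we can therefore choose $Y_e^+\ge\widehat Y_e$ and $Y_e^-\le\widetilde Y_e^-$ with laws $\Geom((1\pm\eps)\mu_e)$, using independent randomness in each cell. Outside $\mathcal D$, sample the entries of $Y^\pm$ independently.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:const}}]
By symmetry $\mu_e=\tau$ for all $e$, and $\min(m,n)\min(1,\tau)=\Delta$. Lemma~\ref{lem:sorted} shows that $(m,n)$ is $(\Delta/18)$-diffuse. By symmetry so is every cell, and Theorem~\ref{thm:diffuse} applies.
\end{proof}

\section{The typical table and the proof of Theorem~\ref{thm:all}}

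We use the following results of Barvinok; see also \cite[Thm~4.3 and \S5]{DLP}.

\begin{theorem}[\cite{B09,B10}]\label{thm:barv}
The entries of $Z$ are positive, and $\theta(z_{ij})=\alpha_i^*+\beta_j^*$ for some real numbers $\alpha_i^*,\beta_j^*$. Let $Y$ have independent entries $Y_e\sim\Geom(z_e)$. Conditioned on $\{Y\in\M(\br,\bc)\}$, it is uniform on $\M(\br,\bc)$. This event has probability at least $N^{-C_2(m+n)}$ for an absolute constant $C_2$.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:all}}]
Sort the margins, and let $K=C_0(4/\eps)^3L^6$. Let $\mathcal E_1$ be the set of cells that are not $K$-diffuse, and let $\mathcal E_2=\{e:|\mu_e-z_e|>\eps z_e/4\}$. Theorem~\ref{thm:diffuse}, applied with $\eps/4$, shows that $X$ is $\eps$-sandwiched around $Z$ outside $\mathcal E=\mathcal E_1\cup\mathcal E_2$.

By Lemma~\ref{lem:sorted},
\[
\sum_{e\in\mathcal E_1}\min(1,\mu_e)\le18K\sum_{i,j}\Bigl(\frac1i+\frac1j\Bigr)=O\bigl(\eps^{-3}(m+n)L^7\bigr).
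\]
Outside $\mathcal E_2$ we have $z_e\le2\mu_e$, so this bounds the contribution of $\mathcal E_1\setminus\mathcal E_2$.

For $\mathcal E_2$ we use relative entropy. Since $Y$ has independent entries, Theorem~\ref{thm:barv} gives
\[
\sum_eD(X_e\,\|\,Y_e)\le D(X\,\|\,Y)\le C_2(m+n)L .
\]
The geometric law maximizes entropy on $\nn$ for a given mean. Hence
\[
D(X_e\,\|\,Y_e)\ge D\bigl(\Geom(\mu_e)\,\|\,\Geom(z_e)\bigr)=\int_{z_e}^{\mu_e}\frac{\mu_e-t}{t(1+t)}\,dt\ge\frac{(\mu_e-z_e)^2}{2y_e(1+y_e)},
\]
where $y_e=\max(\mu_e,z_e)$. On $\mathcal E_2$ we have $|\mu_e-z_e|\ge\eps y_e/5$. Therefore $\sum_{e\in\mathcal E_2}\min(1,y_e)=O(\eps^{-2}(m+n)L)$, which completes the proof.
\end{proof}

\section{Balanced margins and the proof of Theorem~\ref{thm:balanced}}

On a rich rectangle, the mean table nearly has the additive form of a typical table. This includes any condensed cells.

\begin{prop}\label{prop:additive}
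There is an absolute constant $C_3$ with the following property. Let $0<\omega<1/2$, and let $I\times J$ be $(k,d)$-rich with $d\ge C_3\omega^{-5}L^9$. Then there are real numbers $\alpha_i,\beta_j$ such that
\[
|k\,\theta(\mu_{ij})-\alpha_i-\beta_j|\le\omega\qquad\text{on }I\times J.
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:conc} to the single layer $(k,I\times J)$, with $\eta=1/10$ and $\delta$ a small multiple of $\omega$. It shows that $-\log F_{ij}(k)$ is within $\omega/2$ of $\log w-\log p_i-\log q_j$, and that $F_{ij}(k)\ge1/(2N)$. So it suffices to prove
\[
|k\theta(\mu_e)+\log F_e(k)|\le\omega/2\qquad(e\in I\times J).
\]

If $\mu_e\ge4k/\omega$, then $k\theta(\mu_e)$ and $-\log F_e(k)$ both lie in $[0,\omega/2]$, by~\eqref{eq:lower}. Otherwise $e$ is $(d\omega^2/16)$-diffuse. Theorem~\ref{thm:diffuse} then applies with $\eps=c\omega/L$ for a small constant $c$. Since $\theta((1\pm\eps)\mu_e)=(1+O(\eps))\theta(\mu_e)$, it gives
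\[
-\log F_e(k)=(1+O(\eps))\,k\theta(\mu_e)+O(N^{-9}).
\]
The left side is at most $2L$, so the total error is $O(c\omega)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:balanced}}]
In this proof, implied constants and the constants $c>0$ depend on $A$. Put $s=1+\tau$ and $\omega=c_0\eps/\kappa$, with $c_0$ small in terms of $A$.

\smallskip
\emph{Step 1: the whole table is rich.}
Let row $m$ be the lightest. Proposition~\ref{prop:neg}(iii) gives $\mu_{mj}\le c_j/m\le A\tau$, while $\sum_j\mu_{mj}\ge n\tau/A$. So at least $n/(2A^2)$ cells of this row have mean at least $\tau/(2A)$. The same then holds in every row, and similarly for columns. By~\eqref{eq:level}, the rectangle $[m]\times[n]$ is $(k,c\Delta)$-rich with $k=k(\tau/(2A))\ge cs$.

Apply Proposition~\ref{prop:additive} with $\omega^2$ in place of $\omega$. It shows that $s\theta(\mu_{ij})$ is additive in $i$ and $j$ up to $O(\omega^2)$. By Theorem~\ref{thm:barv}, there are real numbers $f_i,g_j$ with
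\begin{equation}\label{eq:fg}
s\bigl(\theta(\mu_{ij})-\theta(z_{ij})\bigr)=f_i-g_j+O(\omega^2).
\end{equation}
We will show that all of these numbers lie within $O(\omega)$ of each other.

\smallskip
\emph{Step 2: a bound in each cell.}
We first check that $z_e\ge\tau/A^2$ for all $e$. Choose $i$ and $j$ to maximize $\alpha_i^*$ and $\beta_j^*$, so that $z_{ij}$ is the smallest entry. Convexity of $\log\lambda(\theta)$ gives $z_{ij}z_{pq}\ge z_{iq}z_{pj}$ for all $p,q$. Summing over $p$ and $q$ yields $z_{ij}N\ge r_ic_j$, as needed.

For $\lambda\le\lambda'$ and $t=\theta(\lambda)-\theta(\lambda')$, we have the identities
\begin{equation}\label{eq:ratio}
\frac{\lambda'}\lambda=1+(e^t-1)(1+\lambda'),\qquad\frac\lambda{\lambda'}=1-(1-e^{-t})(1+\lambda).
\end{equation}
Call a cell $e$ \emph{heavy} if $\min(\mu_e,z_e)>s/\omega$. Every other cell satisfies
\begin{equation}\label{eq:force}
\operatorname{sgn}(f_i-g_j)\,(z_{ij}-\mu_{ij})\ge c\tau\min(1,|f_i-g_j|)-O(\omega)z_{ij}.
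\end{equation}
Indeed, suppose that $|f_i-g_j|$ is at least twice the error bound in~\eqref{eq:fg}. Then \eqref{eq:force} follows from the first identity in~\eqref{eq:ratio} and $z_{ij}\ge\tau/A^2$. Otherwise $f_i-g_j=O(\omega^2)$, and the second identity gives $|z_{ij}-\mu_{ij}|=O(\omega)z_{ij}$.

Now let $(i,j)$ and $(p,q)$ be heavy. In both cells, $s\theta(\mu)$ and $s\theta(z)$ are at most $\omega$. These matrices are positive and additive up to $O(\omega^2)$, so both are $O(\omega)$ at $(i,q)$. Hence $f_i-g_q=O(\omega)$. It follows that the values $f_i,g_j$ of all lines through heavy cells lie in one interval $\mathcal I$ of length $O(\omega)$.

\smallskip
\emph{Step 3: level sets.}
Let $t\notin\mathcal I$, and put
\[
I=\{i:f_i<t\},\qquad J=\{j:g_j<t\},\qquad\nu=|I|/m+|J|/n .
\]
The cut $\mathcal C=(I\times J^c)\cup(I^c\times J)$ contains no heavy cell. The matrix $(z_e-\mu_e)$ has zero line sums, so its sums over $I\times J^c$ and over $I^c\times J$ are equal. Thus the left side of~\eqref{eq:force} sums to zero over $\mathcal C$. Every cell of $\mathcal C$ lies in a line from $I$ or $J$, and also in a line from $I^c$ or $J^c$. Hence $\sum_{\mathcal C}z_e\le AN\min(\nu,2-\nu)$, and we obtain
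\begin{equation}\label{eq:cut}
\frac1{mn}\sum_{(i,j)\in\mathcal C}\min(1,|f_i-g_j|)\le O(\omega)\min(\nu,2-\nu).
\end{equation}

Let $f_*$ and $g_*$ be medians of $(f_i)$ and $(g_j)$. Let $x$ be a large constant multiple of $\omega$, exceeding the length of $\mathcal I$. We have $x\le1$ if $c_0$ is small. If $|f_*-g_*|>x$, choose $t$ strictly between the medians. The left side of~\eqref{eq:cut} is then at least $x/4$, a contradiction.

Next, suppose that some $f_i$ or $g_j$ is below $\min(f_*,g_*)-2x$. Choose $t$ between this level and $\min(f_*,g_*)-x$. Then $\nu>0$. In each line from $I$ or $J$, at least half of the cells lie in $\mathcal C$ and have $|f_i-g_j|\ge x$. So the left side of~\eqref{eq:cut} is at least $x\nu/2$, again a contradiction. The same argument with $2-\nu$ excludes values above $\max(f_*,g_*)+2x$.

We conclude that $|\theta(\mu_e)-\theta(z_e)|=O(\omega/s)$ in every cell. If $z_e\le\kappa s$, the second identity in~\eqref{eq:ratio} gives $|\mu_e-z_e|=O(\kappa\omega)z_e\le\eps z_e/4$. Then $\mu_e/k=O(\kappa)$, so $e$ is $(c\Delta/\kappa^2)$-diffuse by Step 1. For large $C_A$, Theorem~\ref{thm:diffuse} applies with $\eps/4$ and completes the proof.
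\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:dlp}}]
These margins are $A$-balanced for a fixed $A$, with $\tau=\Theta(1)$, $\Delta=\Theta(n)$ and $L=\Theta(\log n)$. We use the description of $Z$ in \cite[Lem.~5.1]{DLP}. For $B<B_c$, all entries are bounded. For $B>B_c$, the entries outside the top left block are bounded, those in the side blocks tend to $B_cC$, and $z_{11}\sim C(B-B_c)n^{1-\delta}$.

Apply Theorem~\ref{thm:balanced} with constant $\kappa$ and $\eps=1/\log n$. The cells with bounded $z_e$ are then $\Omega(n)$-diffuse and satisfy $\mu_e\sim z_e$. This proves (ii), and also (i) for $B<B_c$.

Let $B>B_c$ and $\delta>0$. Symmetry and the first row sum give
\[
\lfloor n^\delta\rfloor\,\mu_{11}=\lfloor BCn\rfloor-(B_cC+o(1))n,
\]
so $\mu_{11}\sim z_{11}\to\infty$. By Lemma~\ref{lem:sorted} and symmetry, all cells of the top left block are $(\lfloor n^\delta\rfloor/18)$-diffuse. Theorem~\ref{thm:diffuse} now covers the whole table.
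\end{proof}

\section{Final remarks and open problems}

\subsection{Transportation polytopes}
Our bounds involve $\log N$ because each entry is resolved through all dyadic scales down to $1$. So we cannot let $N\to\infty$ with $m$ and $n$ fixed. Bounds in terms of $\log(m+n)$ would give a sandwich by independent exponential variables for a uniform point of any transportation polytope.

\subsection{Symmetric and high-dimensional tables}
The factorization~\eqref{eq:W} is done cell by cell, so it applies to symmetric tables and to multi-way tables with fixed one-way margins. The hidden layers are then configuration models of graphs or hypergraphs. What is missing is the concentration of their margins, since Lemma~\ref{lem:rayleigh} depends on path decompositions in a bipartite graph. We do not know whether Theorem~\ref{thm:diffuse} holds for these models with arbitrary margins.

\end{document}
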